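# Irreducibility of Jones' representations of Thompson's groups for arbitrary vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vacuum representation of Thompson's group $F$ defined by *any* isometric vertex on *any* simple object of a unitary tensor category is irreducible. Under a recurrence hypothesis, which is automatic for simple objects, we determine all intertwiners between the full direct limit representations. For quantum $SO(3)$, for all nondegenerate Temperley–Lieb–Jones vertices and for generic tensors, we deduce that the whole direct limits are irreducible, and we classify them. We also treat the annular representations of $T$, and we show that recurrence cannot be omitted.

## 1. Introduction

### The representations

Let $\mathcal C$ be a strict C\*-tensor category with conjugates, direct sums, subobjects and finite-dimensional morphism spaces. The unit $\mathbf 1$ need not be simple, so shaded planar algebras and products of categories are included. We write $SS'$ for $S\otimes S'$.

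A **vertex** is an isometry
$$Y:X\to XWX,\qquad X\neq0 .$$
The case $W=\mathbf 1$ is Jones' trivalent construction [J2, J3]. The case $W=\bar X$ is his original construction from a two-box in a subfactor planar algebra [J1].

Put $X_n=X(WX)^{n-1}$. A binary forest $f$ with $m$ roots and $n$ leaves gives an isometry $Y_f:X_m\to X_n$, obtained by placing $Y$ at every caret. For a simple object $Z$, let
$$\mathcal H_Z=\varinjlim_t\operatorname{Hom}(Z,X_{|t|})$$
be the Hilbert space direct limit over binary trees $t$. Here $|t|$ is the number of leaves, and $[t,\xi]=[ft,Y_f\xi]$. The group $F$ acts by
$$\pi_Z(t/s)[s,\xi]=[t,\xi].$$
Put $\pi=\bigoplus_Z\pi_Z$, summed over isomorphism classes of simple objects, and $M=\pi(F)''$. Let $p_t$ be the projection onto the finite-dimensional space of vectors represented on the tree $t$.

If $X$ is simple, the **vacuum** is $\Omega=[\bullet,1_X]\in\mathcal H_X$, where $\bullet$ is the one-leaf tree. It generates the **vacuum representation**, whose coefficient is the scalar $\varphi_Y(t/s)=Y_t^*Y_s$.

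### Previous results

Jones suggested in [J3] that all the representations of [J1, J2] might be irreducible. The best results known to me are the following.

* For quantum $SO(3)$, Jones [J3] proved that the cyclic subrepresentation of $\pi_{\mathbf 1}$ generated by the cup $\Psi$ is irreducible and determines the loop parameter $d$. He left open whether the $F$-span and the $T$-span of $\Psi$ coincide.
* For quantum $SO(3)$ with $d\ge2$, Aiello [A] recently proved that the vacuum representation is irreducible and determines $d$. For $d>2$ he does so by showing that $\pi_X(F)''$ contains the projection onto $\mathbb C\Omega$.
* Several quasi-regular cases were settled by computing commensurators [GS, NR, AN].
* Aiello, Brothier and Conti [ABC] studied the three-parameter Temperley–Lieb–Jones family, whose coefficients include normalised Kauffman brackets and chromatic and Tutte polynomials. They asked whether these representations are always irreducible, and whether they form uncountably many classes (Questions 2 and 3 of their introduction). They distinguished three classes.

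The Pythagorean representations, where direct sums replace tensor products, have a separate theory [BW].

The proofs in [J3] and [A] depend on the fact that a generator of $F$ fixes $\Psi$. That fact comes from rotational invariance of the vertex, and a general vertex has no such fixed vector.

### New results

Call $Y$ **recurrent** if each of the two unital completely positive maps
$$L(a)=Y^*(a\otimes1_{WX})Y,\qquad R(a)=Y^*(1_{XW}\otimes a)Y$$
on $\operatorname{End}(X)$ has a faithful invariant state. The two states may differ. *If $X$ is simple, every vertex is recurrent.*

**Theorem A.** If $Y$ is recurrent, then $p_t\in M$ for every tree $t$. Consequently, the vacuum representation of every vertex on a simple object is irreducible. Two such representations are equivalent if and only if their coefficients $\varphi_Y$ are equal.

Let $\mathcal D(m,n)\subset\operatorname{Hom}(X_m,X_n)$ be the linear span of all composites of morphisms $Y_f$ and $Y_f^*$. Call $Y$ **full** if $\mathcal D(m,n)=\operatorname{Hom}(X_m,X_n)$ for all $m,n\ge1$.

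**Theorem B.** Let $Y$ be recurrent. Each $\pi_Z$ is a direct sum of irreducible representations with finite multiplicities. The nonzero $\pi_Z$ are irreducible and pairwise inequivalent if and only if $Y$ is full.

Proposition 2 below describes all intertwiners. The next theorem concerns the whole direct limits, not only their cyclic subspaces.

**Theorem C.**

1. Let $Y$ be the vertex of quantum $SO(3)$, with $d\in\{4\cos^2(\pi/n)-1:n\ge5\}\cup[3,\infty)$. Every $\pi_Z$ is irreducible. Distinct pairs $(d,Z)$ give inequivalent representations.
2. In the Temperley–Lieb–Jones category with $\delta\in\{2\cos(\pi/n):n\ge4\}\cup[2,\infty)$, let $X$ be one string, let $W=\bar X$, and let
$$Y=a(\cup\otimes1)+b(1\otimes\cup),\qquad \delta(|a|^2+|b|^2)+2\operatorname{Re}(a\bar b)=1,\qquad ab\ne0 .$$
Every nonzero $\pi_Z$ is irreducible. Two of them are equivalent if and only if they have the same $\delta$, the same $Z$ and the same ratio $a/b$.
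3. Fix a vertex as in (1) or (2). Jones' construction takes irreducible unitary affine representations of the planar algebra to irreducible representations of the central extension $\tilde T$ of $T$. It takes inequivalent ones to inequivalent ones.
4. Let $k\ge2$. For a dense open set, of full measure, of isometries $Y:\mathbb C^k\to\mathbb C^k\otimes\mathbb C^k$, the representation of $F$ on the whole direct limit is irreducible. Two isometries in this set give equivalent representations if and only if $Y'=(w\otimes w)Yw^*$ for a unitary $w$.

Part (1) contains the main theorems of [J3] and [A]. It also shows that $\Psi$ and $\Omega$ are cyclic for their direct limits, so the $F$-span and the $T$-span of $\Psi$ coincide. Part (2) answers both questions of [ABC] affirmatively. In the omitted case $ab=0$, the vacuum representation is trivial.

Some hypothesis on $Y$ is necessary.

**Theorem D.** There is an isometry $\mathbb C^4\to\mathbb C^4\otimes\mathbb C^4$ for which every nonzero vector $[\bullet,\xi]$ generates the regular representation of $F$.

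### Method

Obtaining projections from weak limits of group elements is Jones' idea [J3], also used in [A]. In place of the powers of one element, we use a two-parameter family $g_{m,n}\in F$ which interchanges a long left vine and a long right vine. Its averaged limit factors as a product of two operators, one attached to each endpoint of $[0,1]$. A positivity argument then shows that this product has range projection $p_\bullet$.

The use of invariant states to control fixed points of transfer maps is familiar from finitely correlated states [FNW, BJKW].

## 2. The direct limit as an object

We work in the category of ind-objects of $\mathcal C$ [NY, JP], whose construction does not require a simple unit. Its objects are formal sums $\bigoplus_Z\mathcal K_Z\otimes Z$, where the $\mathcal K_Z$ are Hilbert spaces. Its morphisms are uniformly bounded families of operators between these multiplicity spaces. The multiplicity space of $Z''$ in a tensor product is
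$$\bigoplus_{Z,Z'}\mathcal K_Z\otimes\mathcal K'_{Z'}\otimes\operatorname{Hom}(Z'',ZZ').$$
Thus endomorphism algebras are von Neumann algebras. Tensoring with an identity morphism is a direct sum of amplifications, so it is normal. We suppress associators.

Put $\mathbb X=\bigoplus_Z\mathcal H_Z\otimes Z$, so that $M\subset\operatorname{End}(\mathbb X)=\prod_ZB(\mathcal H_Z)$. The maps $\xi\mapsto[t,\xi]$ define isometries $\iota_t:X_{|t|}\to\mathbb X$ satisfying
$$\iota_{ft}Y_f=\iota_t,\qquad \pi(t/s)\iota_s=\iota_t,\qquad p_t=\iota_t\iota_t^*\uparrow1 .$$
Write $\iota=\iota_\bullet$ and $p=p_\bullet$.

Let $(s,t)$ denote the tree with left subtree $s$ and right subtree $t$. The formula
$$U\iota_{(s,t)}=\iota_s\otimes1_W\otimes\iota_t$$
is compatible with refinement, so it defines an isometry $U:\mathbb X\to\mathbb XW\mathbb X$. This isometry is unitary because $p_s\otimes1_W\otimes p_t\uparrow1$. Moreover,
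$$U\iota=(\iota\otimes1_W\otimes\iota)Y.\tag{1}$$

Let $U_t$ be the unitary obtained by placing $U$ at every caret of $t$. If the forest $f$ consists of the trees $f_1,\dots,f_n$, induction on $t$ gives
$$U_t\iota_{ft}=\iota_{f_1}\otimes1_W\otimes\cdots\otimes1_W\otimes\iota_{f_n}.$$
The right side does not depend on $t$. Hence
$$\pi(t/s)=U_t^*U_s.\tag{2}$$

### Two rescaling maps

Let $S,S'$ be ind-objects. Define
$$\mathcal L(a)=(1_{S'}\otimes U^*)(a\otimes1_{W\mathbb X})(1_S\otimes U)\qquad\text{for }a:S\mathbb X\to S'\mathbb X,$$
$$\mathcal R(a)=(U^*\otimes1_{S'})(1_{\mathbb XW}\otimes a)(U\otimes1_S)\qquad\text{for }a:\mathbb XS\to\mathbb XS'.$$
So $\mathcal L$ always uses the last tensor factor, and $\mathcal R$ always uses the first.

Both maps are normal and preserve identities, composition and adjoints. The map $\mathcal L$ fixes every morphism $b\otimes1_{\mathbb X}$, and $\mathcal L(1\otimes a)=1\otimes\mathcal L(a)$. The map $\mathcal R$ fixes every morphism $1_{\mathbb X}\otimes b$, and $\mathcal R(a\otimes1)=\mathcal R(a)\otimes1$.

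By (2), $\mathcal L(\pi(g))$ and $\mathcal R(\pi(g))$ represent the copies of $g$ supported on $[0,\frac12]$ and $[\frac12,1]$. Together with the definition of $U$, this gives
$$\mathcal L(M)\subset M,\qquad\mathcal R(M)\subset M,\qquad p_{(s,t)}=\mathcal L(p_s)\mathcal R(p_t).\tag{3}$$
In particular, $\mathcal L^n(p)$ and $\mathcal R^n(p)$ dominate $p_t$ when $t$ is the complete tree of depth $n$. Both sequences therefore tend strongly to $1$.

Fix a free ultrafilter on $\mathbb N$. For a bounded sequence of morphisms, let $\operatorname{Lim}_na_n$ be the weak\* limit of $\frac1N\sum_{n=1}^Na_n$ along this ultrafilter. Put
$$\mathcal L^\infty(a)=\operatorname{Lim}_n\mathcal L^n(a),\qquad\mathcal R^\infty(a)=\operatorname{Lim}_n\mathcal R^n(a).$$
The map $\mathcal L^\infty$ preserves adjoints and positivity, and its values are $\mathcal L$-fixed. If $b,b'$ are $\mathcal L$-fixed, then $\mathcal L^\infty(bab')=b\,\mathcal L^\infty(a)\,b'$. The same statements hold for $\mathcal R$. Since $\mathcal L^n(p)\to1$ and $\mathcal R^n(p)\to1$ strongly,
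$$\begin{aligned}\mathcal L^\infty((1\otimes p)a)&=\mathcal L^\infty(a)=\mathcal L^\infty(a(1\otimes p)),\\ \mathcal R^\infty((p\otimes1)a)&=\mathcal R^\infty(a)=\mathcal R^\infty(a(p\otimes1)).\end{aligned}\tag{4}$$

**Lemma 1.** Suppose that $Y$ is recurrent.

(a) If $a\in\operatorname{End}(S\mathbb X)$ is positive and $\mathcal L^\infty(a)=0$, then $a(1_S\otimes p)=0$.

(b) If $b:S\mathbb X\to S'\mathbb X$ is $\mathcal L$-fixed, then $b(1_S\otimes x)=(1_{S'}\otimes x)b$ for $x=p$ and for every $x\in M$.

The mirror statements hold for $\mathcal R$.

*Proof.* (a) Let $\omega$ be a faithful $L$-invariant state. Let $v:Z\to S$ be an isometry with $Z$ simple, and let $\gamma:\mathbf 1\to\bar ZZ$ be a coevaluation. Define a normal positive map $E:\operatorname{End}(S\mathbb X)\to\operatorname{End}(X)$ by
$$E(x)=(\gamma^*\otimes1_X)\big(1_{\bar Z}\otimes(v\otimes\iota)^*x(v\otimes\iota)\big)(\gamma\otimes1_X).$$
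By (1), $E\mathcal L=LE$. Hence $\omega(E(a))=\omega(E(\mathcal L^\infty(a)))=0$, and so $E(a)=0$. This says that
$$\big(1_{\bar Z}\otimes a^{1/2}(v\otimes\iota)\big)(\gamma\otimes1_X)=0 .$$
Frobenius reciprocity gives $a^{1/2}(v\otimes\iota)=0$. Since $1_S$ is a sum of projections $vv^*$, the claim follows.

(b) The positive morphism $a=b^*(1\otimes(1-p))b$ satisfies $\mathcal L^\infty(a)=0$. By (a), $(1\otimes(1-p))b(1\otimes p)=0$. The same holds for $b^*$, which proves the case $x=p$.

The equation $\mathcal L(b)=b$ reads $(1\otimes U)b=(b\otimes1)(1\otimes U)$. Since $U_{(s,t)}=(U_s\otimes1_W\otimes U_t)U$, induction gives
$$(1\otimes U_t)b=(b\otimes1)(1\otimes U_t)$$
for every tree $t$. By (2), the claim holds for $x\in\pi(F)$. By normality it holds for $x\in M$. ∎

## 3. The projections $p_t$ belong to $M$

Assume that $Y$ is recurrent. By (3), it suffices to prove that $p\in M$.

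Choose $\varepsilon_0:\bar XX\to\mathbf 1$ and $\eta_0:\mathbf 1\to X\bar X$ with $(1_X\otimes\varepsilon_0)(\eta_0\otimes1_X)=1_X$. Put
$$\varepsilon=\varepsilon_0(1_{\bar X}\otimes\iota^*),\qquad\eta=(\iota\otimes1_{\bar X})\eta_0,$$
$$\alpha=1_{\mathbb X}\otimes\varepsilon:\ \mathbb X\bar X\mathbb X\to\mathbb X,\qquad\beta=\eta\otimes1_{\mathbb X}:\ \mathbb X\to\mathbb X\bar X\mathbb X .$$
Then $\alpha\beta=p$. Note that $\alpha$ is $\mathcal R$-fixed and $\beta$ is $\mathcal L$-fixed. Define
$$A=\mathcal L^\infty(\alpha),\qquad B=\mathcal R^\infty(\beta),\qquad K=AB\in\operatorname{End}(\mathbb X).$$
We show that $K$ lies in $M$ and has range projection $p$.

**Step 1: $K\in M$.** Let $\ell_m$ be the left vine with $m$ carets, and let $r_n$ be the right vine with $n$ carets. Form $t_{m,n}$ by attaching $r_n$ to the first leaf of $\ell_m$. Form $s_{m,n}$ by attaching $\ell_m$ to the last leaf of $r_n$. Put
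$$g_{m,n}=t_{m,n}/s_{m,n}\in F .$$

Fix $m$. Write $S=(W\mathbb X)^m$ and $x=U_{\ell_m}:\mathbb X\to\mathbb XS$. By (2),
$$x^*\mathcal R^n(x)=\big[(U_{r_n}\otimes1_S)x\big]^*\big[(1_{(\mathbb XW)^n}\otimes x)U_{r_n}\big]=\pi(g_{m,n}).$$
Now consider
$$y=(\alpha\otimes1_S)(1_{\mathbb X\bar X}\otimes x):\ \mathbb X\bar X\mathbb X\to\mathbb XS .$$
It has three properties.

* It has the form $1_{\mathbb X}\otimes y_0$, so it is $\mathcal R$-fixed.
* By the definition of $\mathcal L$, we have $x^*y=\mathcal L^m(\alpha)$.
* We have $y\beta=(\alpha\beta\otimes1_S)x=(p\otimes1_S)x$.

Using these and (4), we obtain
$$\mathcal L^m(\alpha)B=x^*\mathcal R^\infty(y\beta)=x^*\mathcal R^\infty(x)=\operatorname{Lim}_n\pi(g_{m,n}).$$
Taking $\operatorname{Lim}_m$ gives
$$K=\operatorname{Lim}_m\operatorname{Lim}_n\pi(g_{m,n})\in M .$$

**Step 2: $K=pK$.** The projection $q=1_{\mathbb X\bar X}\otimes p$ is $\mathcal R$-fixed, and $q\beta=\beta p$. Thus $qB=\mathcal R^\infty(\beta p)=B$ by (4). Lemma 1(b) gives $Aq=pA$. Hence $K=AqB=pK$.

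**Step 3: the range projection of $K$ is $p$.** Let $r$ be this range projection. By Steps 1 and 2, $r\in M$ and $r\le p$. Put $e=p-r$, so that $eK=0$. We must show that $e=0$.

Let
$$c=\mathcal L^\infty(\varepsilon^*\varepsilon)\in\operatorname{End}(\bar X\mathbb X),$$
which is positive and $\mathcal L$-fixed. We have $\beta^*(1_{\mathbb X}\otimes\varepsilon^*\varepsilon)=\beta^*\alpha^*\alpha=p\alpha$. Applying $\mathcal L^\infty$ and using (4) gives
$$A=\beta^*(1_{\mathbb X}\otimes c).$$
By Lemma 1(b), $c$ commutes with $1_{\bar X}\otimes p$ and with $1_{\bar X}\otimes r$. Therefore $c_e=(1_{\bar X}\otimes e)c$ is positive, and
$$0=eK=\beta^*(1_{\mathbb X}\otimes c_e)B .$$
The morphism $(1_{\mathbb X}\otimes c_e)B$ is $\mathcal R$-fixed. Applying $\mathcal R^\infty$ to the last equation therefore gives $B^*(1_{\mathbb X}\otimes c_e)B=0$. By positivity,
$$(1_{\mathbb X}\otimes c)(1_{\mathbb X\bar X}\otimes e)B=0.\tag{5}$$

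Let $k$ be the kernel projection of $c$. It is $\mathcal L$-fixed, because $\mathcal L$ is a normal unital endomorphism of $\operatorname{End}(\bar X\mathbb X)$. Hence
$$\mathcal L^\infty(k\varepsilon^*\varepsilon k)=kck=0,$$
and Lemma 1(a) gives $\varepsilon k(1\otimes p)=0$. Now $k$ commutes with $1\otimes p$, and $\varepsilon(1\otimes p)=\varepsilon$. So $\varepsilon k=0$.

Thus $\alpha$ annihilates $1_{\mathbb X}\otimes k$, which is the kernel projection of $1_{\mathbb X}\otimes c$. By (5),
$$\alpha(1_{\mathbb X\bar X}\otimes e)B=0 .$$
The morphism $\alpha(1_{\mathbb X\bar X}\otimes e)$ is $\mathcal R$-fixed, and $\alpha(1_{\mathbb X\bar X}\otimes e)\beta=\alpha\beta e=e$. So the last equation says that $\mathcal R^\infty(e)=0$. The mirror of Lemma 1(a) gives $e=ep=0$.

Therefore $p=r\in M$. This proves the first assertion of Theorem A. ∎

## 4. Intertwiners

A **module** $\mathcal V$ consists of Hilbert spaces $\mathcal V_n$, $n\ge1$, carrying a unital \*-representation of the full subcategory of $\mathcal C$ on the objects $X_n$. It gives a representation of $F$ on $\mathcal H_{\mathcal V}=\varinjlim_t\mathcal V_{|t|}$.

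By semisimplicity, $\mathcal V$ is a direct sum of modules $\operatorname{Hom}(Z,X_\bullet)$. Hence $\mathcal H_{\mathcal V}$ is a direct sum of copies of the $\mathcal H_Z$, and the conclusion of Section 3 holds on $\mathcal H_{\mathcal V}$ as well.

**Proposition 2.** Let $Y,Y'$ be recurrent vertices, possibly in different categories, with modules $\mathcal V,\mathcal V'$. The bounded $F$-intertwiners $\theta:\mathcal H_{\mathcal V}\to\mathcal H_{\mathcal V'}$ are exactly the maps
$$\theta[t,\xi]=[t,\theta_{|t|}\xi],$$
where the operators $\theta_n:\mathcal V_n\to\mathcal V'_n$ are uniformly bounded and satisfy
$$\theta_nY_f=Y'_f\theta_m,\qquad\theta_mY_f^*=(Y'_f)^*\theta_n\tag{6}$$
for every forest $f$ with $m$ roots and $n$ leaves.

*Proof.* Such a family clearly defines an intertwiner.

Conversely, $(Y,Y')$ is a recurrent vertex in $\mathcal C\times\mathcal C'$, with module $\mathcal V\oplus\mathcal V'$. By Section 3, $p_t\oplus p'_t$ lies in the von Neumann algebra generated by $F$ on $\mathcal H_{\mathcal V}\oplus\mathcal H_{\mathcal V'}$. So every intertwiner satisfies $\theta p_t=p'_t\theta$. With $\theta_t=(\iota'_t)^*\theta\iota_t$, this gives
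$$\theta\iota_t=\iota'_t\theta_t,\qquad(\iota'_t)^*\theta=\theta_t\iota_t^* .$$
Since $\iota_t=\pi(t/s)\iota_s$, the operator $\theta_t$ depends only on $|t|$. Since $Y_f=\iota_{ft}^*\iota_t$, the relations (6) follow. ∎

A **word** is a formal composite of symbols $Y_f$ and $Y_f^*$. By (6), the $\theta_n$ intertwine the value of any word at $Y$ with its value at $Y'$. Tensoring a word with $1_{XW}$ on the left, or with $1_{WX}$ on the right, gives another word, since this only adds a trivial tree to each forest.

**Corollary 3** (compare [J3, §5]). Suppose that $X$ and $X'$ are simple. If there is a nonzero intertwiner $\mathcal H_{\mathcal V}\to\mathcal H_{\mathcal V'}$, then $\varphi_Y=\varphi_{Y'}$.

*Proof.* Some $\theta_n$ is nonzero. The word $Y_t^*Y_s\otimes1_{(WX)^{n-1}}$ acts on $\mathcal V_n$ as the scalar $\varphi_Y(t/s)$, and on $\mathcal V'_n$ as $\varphi_{Y'}(t/s)$. ∎

**End of the proof of Theorem A.** If $X$ is simple, $p$ is the projection onto $\mathbb C\Omega$. Take an operator commuting with the vacuum representation and extend it by zero. It commutes with $M$, hence with $p$, so it maps $\Omega$ to a multiple of $\Omega$. By cyclicity it is scalar on the vacuum representation. This proves irreducibility.

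Equivalent vacuum representations have the same coefficient by Corollary 3. The converse is uniqueness of the GNS construction. ∎

**Proof of Theorem B.** The finite-rank projections $p_t\in M$ increase to $1$. Thus $M$ is the weak closure of a nondegenerate C\*-algebra of compact operators on $\bigoplus_Z\mathcal H_Z$. This gives the first assertion.

Suppose that $Y$ is full. Proposition 2 identifies the intertwiners $\mathcal H_Z\to\mathcal H_{Z'}$ with the module maps $\operatorname{Hom}(Z,X_\bullet)\to\operatorname{Hom}(Z',X_\bullet)$. These are scalars if $Z=Z'$, and zero otherwise.

Conversely, suppose that the nonzero $\pi_Z$ are irreducible and pairwise inequivalent. Then $M=\operatorname{End}(\mathbb X)$, so $\iota_t^*M\iota_s=\operatorname{Hom}(X_{|s|},X_{|t|})$. This finite-dimensional space is spanned by the morphisms $\iota_t^*\pi(g)\iota_s$. Any $g\in F$ can be written as $f't/fs$ for suitable forests $f,f'$, and then $\iota_t^*\pi(g)\iota_s=Y_{f'}^*Y_f$. Hence $Y$ is full. ∎

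## 5. Proof of Theorem C

### (1) Quantum $SO(3)$

Here $W=\mathbf 1$, and the morphisms between powers of $X$ are linear combinations of planar trivalent graphs. The adjoint is reflection. The cup and cap satisfy $\cap\cup=d$ and
$$(1\otimes\cap)(Y\otimes1)=Y^*=(\cap\otimes1)(1\otimes Y).$$
Put $h=(Y^*\otimes1)(1\otimes Y)$. The $SO(3)$ skein relation ([MPS]; see also [A, §2]) is
$$h-YY^*=\frac1{d-1}(\cup\cap-1).$$
It shows that $\cup\cap\in\mathcal D(2,2)$. Therefore $\mathcal D(1,3)$ contains
$$(1\otimes\cup\cap)(Y\otimes1)Y=1\otimes\cup,$$
and by symmetry it contains $\cup\otimes1$.

Let $x:X^m\to X^n$ be a trivalent graph, with $m,n\ge1$. Slicing $x$ into vertices, cups and caps shows that $1_X\otimes x$ belongs to $\mathcal D$. Then so does
$$x=d^{-1}(\cap\otimes1_{X^n})(1_{X^2}\otimes x)(\cup\otimes1_{X^m}).$$
Thus $Y$ is full, and Theorem B applies. Every simple object occurs in some $X^n$ with $n\geq 1$, so no $\pi_Z$ is zero.

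The skein relation also gives $\varphi_Y(g_{1,1})=Y^*hY=(d-2)/(d-1)$. So Corollary 3 separates different values of $d$. ∎

*Remark.* The same argument proves fullness in any unitary trivalent category in which $\cup\cap\in\mathcal D(2,2)$. Suppose that $1,\cup\cap,YY^*,h$ span $\operatorname{End}(X^2)$, as they do for quantum $G_2$ and for the Haagerup category $H3$ [MPS]. The square $h^2$ is rotation invariant, so
$$h^2=\mu(YY^*+h)+\nu(1+\cup\cap)$$
for some scalars $\mu,\nu$. Write $hY=\tau Y$. If $\nu=0$, applying this relation to $\cup$ and to $Y$ gives $\mu=1$ and $\tau^2=\tau+1$. Hence all the $\pi_Z$ are irreducible and pairwise inequivalent whenever $\tau^2\ne\tau+1$.

### (2) Temperley–Lieb–Jones

Put $u=\cup\otimes1$ and $v=1\otimes\cup$. They form a basis of $\operatorname{Hom}(X,X_2)$, with $u^*u=v^*v=\delta$ and $u^*v=1$. Let
$$h=(Y^*\otimes1_{\bar XX})(1_{X\bar X}\otimes Y).$$
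Expanding the four diagrams gives
$$h=|a|^2uu^*+\bar ab\,vu^*+|b|^2vv^*+a\bar b\,1 .$$
Using the normalisation of $Y$, we obtain
$$\begin{aligned}hY&=(1-\delta|b|^2)Y+|b|^2(a+\delta b)\,v,\\ h^*Y&=(1-\delta|a|^2)Y+|a|^2(b+\delta a)\,u.\end{aligned}\tag{7}$$
Since $\delta>1$, the numbers $a+\delta b$ and $b+\delta a$ are not both zero. So $\mathcal D(1,2)$ contains $u$ or $v$. It also contains $Y=au+bv$ with $ab\neq0$, so it contains both.

Tensoring $u$ and $v$ with pairs of strings inserts a cup in any position among an odd number of strings. Taking adjoints gives all the caps. Every Temperley–Lieb diagram between odd numbers of points is a composite of such caps and cups. Hence $Y$ is full. By Theorem B, for fixed $Y$ the nonzero $\pi_Z$ are irreducible and pairwise inequivalent.

Now suppose that a nonzero $\pi_Z$ for $(\delta,a,b)$ is equivalent to $\pi_{Z'}$ for $(\delta',a',b')$. Then $\varphi_Y=\varphi_{Y'}$ by Corollary 3. The vacua are cyclic by irreducibility, so there is a unitary intertwiner $\mathcal H_X\to\mathcal H_{X'}$ taking $\Omega$ to $\Omega'$. Proposition 2 gives a unitary
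$$\theta_2:\operatorname{Hom}(X,X_2)\to\operatorname{Hom}(X',X'_2)$$
which sends the value of each word at $Y$ to its value at $Y'$.

Consider the linear map
$$\Phi(y)=(Y^*\otimes1_{\bar XX})(1_{X\bar X}\otimes y)Y$$
on $\operatorname{Hom}(X,X_2)$. It sends words to words, and words span this space. So $\theta_2$ intertwines $\Phi$ with its counterpart for $Y'$.

We have $\Phi(v)=v$ and $\Phi(Y)=hY$. By (7), the eigenvalues of $\Phi$ are $1$ and $1-\delta|b|^2\neq1$. Its fixed space is therefore $\mathbb Cv$, so $\theta_2v=\mu v'$ for a scalar $\mu$. By symmetry, $\theta_2u=\lambda u'$ for a scalar $\lambda$.

The cosine of the angle between $\mathbb Cu$ and $\mathbb Cv$ is $1/\delta$. Hence $\delta=\delta'$, and then $|\lambda|=|\mu|=1$. The equality $u^*v=1$ forces $\lambda=\mu$. Now $\theta_2Y=Y'$ gives $(a',b')=\lambda(a,b)$.

Conversely, if $\delta=\delta'$ and $a/b=a'/b'$, then $Y'=\lambda Y$ with $|\lambda|=1$. The scalars $\theta_n=\lambda^{n-1}$ give an equivalence for each $Z$. Together with the inequivalence of different $Z$ for fixed $Y$, this completes the classification. ∎

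### (3) The group $T$

We recall the construction from [J1] and [J2, §3.1]. Given a unitary affine representation of the planar algebra, let $\mathcal V_n$ be its space for the cyclic boundary word $(XW)^n$. Rectangular diagrams make $(\mathcal V_n)_{n\ge1}$ a module. Rotation through one block $XW$ gives unitaries $\rho_n$ on $\mathcal V_n$.

The action of $F$ on $\mathcal H_{\mathcal V}$ extends to $\tilde T$. For each tree $t$, the element of $\tilde T$ which moves each leaf of $t$ to the next acts by
$$[t,\xi]\mapsto[t,\rho_{|t|}\xi].$$

Let $\theta:\mathcal H_{\mathcal V}\to\mathcal H_{\mathcal V'}$ be a $\tilde T$-intertwiner. By Proposition 2 and fullness, it comes from maps $\theta_n$ which commute with all morphisms $X_m\to X_n$. The displayed formula shows that they also commute with the rotations.

These operations generate all annular diagrams between nonempty boundaries. To see this, slice such a diagram by concentric circles into rotations and single vertices, cups and caps. If an intermediate circle has no marked points, the adjacent slices are a cap followed by a cup. Interchange their heights by an isotopy. Once no empty circle remains, each slice is a morphism $X_m\to X_n$ up to rotations.

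Thus $(\theta_n)$ intertwines the restrictions of the affine representations to the full subcategory on the objects $n\ge1$. For an irreducible affine representation, this restriction is nonzero because cups act injectively. It is irreducible because every nonzero vector is cyclic. It determines the affine representation by uniqueness of the GNS construction. Schur's lemma now proves (3). ∎

### (4) Generic tensors

Here $\mathcal C$ is the category of finite-dimensional Hilbert spaces, $W=\mathbb C$, and $X=\mathbb C^k$ has basis $e_1,\dots,e_k$. Consider the conditions that each of the following families generates $M_k(\mathbb C)$ as a unital algebra:

* (i) the matrices $B_j=(1\otimes e_j^*)Y$;
* (ii) the matrices $(e_j^*\otimes1)Y$;
* (iii) the two matrices $Y^*(Y^*\otimes1)(1\otimes Y)Y$ and $Y^*(1\otimes Y^*)(Y\otimes1)Y$.

The map $L$ has an invariant state, whose density matrix satisfies $D=\sum_jB_jDB_j^*$. The range of $D$ is invariant under the $B_j$, so (i) makes this state faithful. Condition (ii) does the same for $R$.

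Condition (iii) gives $\mathcal D(1,1)=M_k(\mathbb C)$, and hence $\mathcal D(n,n)=M_k(\mathbb C)^{\otimes n}$. Each $\mathcal D(m,n)$ is a nonzero bimodule over these algebras, so $Y$ is full. By Theorem B, conditions (i)–(iii) imply irreducibility.

**Genericity.** Fix an isometry $Y_0$ and write $(Y,Y^*)=(gY_0,Y_0^*g^{-1})$ with $g$ unitary. Each condition extends to a Zariski open condition on $g\in GL_{k^2}(\mathbb C)$. This variety is irreducible, and the unitary group is Zariski dense in it. A nonempty Zariski open subset meets the unitary group in a dense open set of full measure.

The pairs $(Y,Y^\sharp)$ with $Y^\sharp Y=1$ form a single $GL_{k^2}(\mathbb C)$-orbit. It therefore suffices to satisfy each condition separately, with $Y$ merely injective and $Y^*$ replaced by any left inverse $Y^\sharp$.

Let $N$ be the nilpotent Jordan block, and let $\sigma$ reverse the basis. Then $N$ and $N^{\mathsf T}=\sigma N\sigma$ generate $M_k(\mathbb C)$ and have no common kernel. For (i), take $B_1=N$ and $B_2=N^{\mathsf T}$. Condition (ii) is symmetric. For (iii), take
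$$Y\xi=\sigma\xi\otimes e_1,\qquad Y^\sharp(\xi\otimes e_1)=\sigma\xi,\qquad Y^\sharp(\xi\otimes e_k)=N\xi,$$
with $Y^\sharp$ zero on the remaining summands. The two matrices in (iii) are then $\sigma N\sigma$ and $N$.

**Classification.** Let $\theta$ be a unitary intertwiner for two isometries $Y,Y'$ satisfying (i)–(iii). Every $x\in M_k(\mathbb C)$ is a linear combination of words in $Y$, and the same combination in $Y'$ equals $\theta_1x\theta_1^*$. Applying (6) to $x\otimes1$ and $1\otimes x$ shows that $(\theta_1\otimes\theta_1)^*\theta_2$ commutes with $M_k(\mathbb C)\otimes M_k(\mathbb C)$.

So $\theta_2=\lambda\,\theta_1\otimes\theta_1$ with $|\lambda|=1$. With $w=\lambda\theta_1$, the relation $\theta_2Y=Y'\theta_1$ becomes $Y'=(w\otimes w)Yw^*$. Conversely, such a $w$ gives the equivalence $\theta_n=w^{\otimes n}$. ∎

## 6. Proof of Theorem D

Let $X=X_-\oplus X_+$ with $X_\pm=\mathbb C^2$. Let $Y$ map $X$ unitarily onto $X_-\otimes X_+\subset X\otimes X$.

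We claim that $Y_t^*Y_s=0$ for distinct trees $s,t$ with the same number $n$ of leaves. We use induction on $n$, the case $n=1$ being empty.

For $n\ge2$, the range of $Y_t$ lies in the tensor product whose $i$-th factor is $X_-$ or $X_+$, according as the $i$-th leaf of $t$ is a left or a right child. If $Y_t^*Y_s\neq0$, then $s$ and $t$ therefore have the same pattern of left and right leaves.

Two consecutive leaves are siblings exactly when the first is a left child and the second is a right child. Hence a pair of sibling leaves of $s$ is also a pair of sibling leaves of $t$. Removing this common caret does not change $Y_t^*Y_s$, because $Y^*Y=1$. By induction the smaller trees agree, so $s=t$. This proves the claim.

It follows that every unit vector $[\bullet,\xi]$ has coefficient $0$ at every $g\neq1$. It therefore generates the regular representation of $F$. ∎

Since $F$ has infinite conjugacy classes, its regular representation has no irreducible subrepresentation. So the conclusions of Theorems A and B that rest on recurrence fail for this vertex.
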